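# Which scales can be extrapolated? Sharp limits for learning scale-invariant Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Building scale invariance into a learning machine should allow it to predict at scales absent from its training data. Alvez, Furtlehner and Landes tested this idea on fractional Gaussian fields with a Fourier-Mellin network. Their idealized theory predicts that a few samples suffice both for large-scale extrapolation and for super-resolution. We analyze the lattice problem without that idealization and find that the two directions behave very differently. We bound the optimal error from both sides by a single function, which we compute for large lattice size $L$. Extrapolation to large scales succeeds if and only if the training band spans the scale ratios that the process couples. Its error is then of order $1/N$ with $N$ samples, down to the lowest lattice mode. Super-resolution by a factor $f\ge\sqrt2$ has instead a relative error floor $1-a/f^2$, with an explicit $a\le2$. This floor applies to every algorithm on a generic equivariant process, and to every linear learner on a random spectral flow. For spectral flows, a nonlinear fit to one sample reaches any factor $f=o(\sqrt L)$, and no algorithm using a fixed number of samples goes further.

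## I. Introduction

In scale-free systems, the events of most interest often lie outside the observed range of scales. Predicting them requires an inductive bias, and scale symmetry is the natural candidate. The question addressed here is how much extrapolation this symmetry provides.

Alvez, Furtlehner and Landes [1] posed it for linear maps between fractional Gaussian fields (FGF). They hide a band of wave vectors during training and test on the whole spectrum. Their Fourier-Mellin (FM) network handles extrapolation factors above 10 towards large scales, but does less well in super-resolution, where the factors tested stay below 2.4. Their random matrix theory takes the population covariance of the features to be the identity, so that hiding modes only lowers the number of observations. It predicts that extreme extrapolation in either direction needs $O(1)$ samples once the lattice is large. They attribute the observed asymmetry to interpolation effects and to the density of modes.

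Other work leaves the question open. Rates for learning linear operators are known when the operator is diagonal in a given basis [2], or bounded between Sobolev spaces and probed at all scales [3]. Subedi and Tewari [4] construct rank-one operators for which zero-shot super-resolution is impossible, and show that Hölder regularity restores it. They do not consider scale symmetry, and the whitened fields studied here have no such regularity. Scale symmetry has been used successfully in imaging [5], in decoders for fine detail [6] and in percolation [7], but without a determination of the optimal error.

Our analysis rests on one observation. A dilation or rotation changes both the position $x$ and the wave vector $k$ of a wave packet, but it preserves the complex product $x\bar k$, which is the packet's FM frequency. Equivariance therefore transfers information only between packets with the same value of $x\bar k$. In a finite box, large wave numbers realize every value reached by small ones, whereas the converse fails.

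We turn this observation into a formula for the error. It proves the large-scale prediction of [1], shows that the super-resolution prediction fails on the lattice even as $L\to\infty$, and indicates how to do better.

Several ingredients are classical. Counting dilation eigenstates in a phase-space box goes back to Berry and Keating and to Connes [8]. Our limit theorem follows the method of locally Toeplitz operators [9]. Identification of an operator on part of phase space appears, for time-frequency shifts, in [10].

## II. Datasets and Tasks

### A. Fractional Gaussian field

Let $L$ be even, let $\Omega=\{-\frac12+\frac jL:0\le j<L\}^2$ and $Z=[-\frac12,\frac12]^2$, and identify $\mathbb R^2$ with $\mathbb C$. The input $\varphi$ and output $\psi$ have known spectral exponents $\beta$ and $\gamma$. We use the whitened coefficients $w_k=|k|^{\beta/2}\varphi_k$ and $y_k=|k|^{\gamma/2}\psi_k$, so errors are measured in the energy norm of [1].

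As in [1], lattice data are interpolated with the Dirichlet kernel. The mode $k\in\Omega$ becomes

$$e_k(q)=L\,D(q-k)\mathbf 1_Z(q),\qquad D(q)=\prod_{j=1,2}\frac{\sin\pi Lq_j}{L\sin\pi q_j}=\frac1{L^2}\sum_{n}e^{2\pi i n\cdot q},$$

where $n\in\{-\frac{L-1}2,\dots,\frac{L-1}2\}^2$. The last expression shows that the $e_k$ are orthonormal and that

$$\sum_{k\in\Omega}D(q-k)D(q'-k)=D(q-q').\tag{1}$$

A *band* is a subset of $B_0=\{0<|k|<\frac12\}$ with positive area and a boundary of zero area. We write $P_B$ for the projector on the $e_k$ with $k\in B$. A field is *white on $B$* if it is a combination of these modes with independent standard complex Gaussian coefficients.

### B. Equivariant processes

Put $q=e^p$, with $p$ on the cylinder $\mathbb G=\mathbb C/2\pi i\mathbb Z$. Multiplication by $|q|$ identifies $L^2(\mathbb R^2)$ with $L^2(\mathbb G)$. The spectral flow of [1] is then the translation

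$$U_g\xi(p)=\xi(p-g),$$

with scale factor $s=|e^g|$ and rotation angle $\operatorname{Im}g$. Equivariant linear maps are convolutions $F=\int h(g)U_g\,dg$. They multiply the FM mode $e^{i\nu\cdot p}$, $\nu\in\mathbb R\times\mathbb Z$, by $m(\nu)=\int h(g)e^{-i\nu\cdot g}dg$.

Fix $s_0\in(0,1)$ and set $\Lambda=\log(1/s_0)$. The kernel $h$ is supported in $\mathcal A=\{g:s_0\le s\le1\}$, whose area is $|\mathcal A|=2\pi\Lambda$. We consider three families.

- **(G) Generic process.** The kernel $h$ is complex white noise of intensity $1/|\mathcal A|$ on $\mathcal A$.
- **(S) Random spectral flow.** $F=U_g$, with $g$ uniform on $\mathcal A$.
- **(W) Worst case.** The kernel $h$ is any distribution supported in $\mathcal A$ with $|m|\le1$.

In (G), the finitely many matrix elements $\langle e_k,Fe_{k'}\rangle$ are Wiener integrals. They have the same Hermitian second moments as in (S).

### C. Extrapolation tasks

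For a training band $B$, with $P=P_B$, the data are

$$y_j=PFw_j+\sigma\epsilon_j,\qquad j=1,\dots,N,\tag{2}$$

where $\sigma>0$ and the $w_j,\epsilon_j$ are independent and white on $B$. The test input $w$ is white on $B_0$. The target is $P'Fw$, where $P'=P_{B'}$ and the test band $B'$ lies in $\{|k|\le s_0/2\}$. This restriction ensures that the tested modes are fed by modes of $B_0$.

Given an occultation scale $k_{\rm occ}=r/2$, the two tasks of [1] are:

- large-scale extrapolation, with $B=\{k_{\rm occ}<|k|<\frac12\}$;
- super-resolution, with $B=\{0<|k|<k_{\rm occ}\}$.

Equation (2) follows the theoretical data model of [1]. We discretize $F$ by orthogonal projection, so whatever leaves the box is lost. The experiments of [1] use point evaluation instead.

## III. Machine Learning Models

### A. Linear learners

A learner is *linear* if its prediction is a complex-linear function of $(y_1,\dots,y_N)$, with arbitrary dependence on the training and test inputs. The FM network is linear, for any log-polar grid, when it is fitted by least squares or ridge regression. The same holds for gradient descent from zero, with any preconditioner and schedule that do not depend on the outputs.

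### B. Filtered correlation

For $\theta\in L^2(\mathcal A)$ put $F_\theta=|\mathcal A|^{-1/2}\int\theta(g)U_g\,dg$. With $P_0=P_{B_0}$, define

$$\Phi\theta=PF_\theta P,\qquad\Phi'\theta=P'F_\theta P_0,\qquad C=\Phi^*\Phi,\qquad C'=\Phi'^*\Phi'.$$

Matrices carry the Hilbert-Schmidt norm $\|\cdot\|_2$, so $C$ and $C'$ are the train and test population covariances of the features. Set

$$\widehat Y=\frac1N\sum_jy_jw_j^*,\qquad\tau_-=\frac{\sigma^2}N,\qquad\tau_+=\frac{1+\sigma^2}N.$$

Our first model is $F_{\hat\theta}$, with $\hat\theta=(C+\tau_+)^{-1}\Phi^*\widehat Y$.

### C. Tapered Fourier-Mellin layer

For large-scale extrapolation with $r<s_0$, we adapt the tapered cross-spectral estimator of time series analysis [11]. Choose smooth functions $\chi_1,\chi_2\ge0$ of $\operatorname{Re}p$, compactly supported in $(\log k_{\rm occ},\log\frac12)$, with $\chi_2=1$ near $\operatorname{supp}\chi_1+\mathcal A$. The model $\widehat F$ has FM weights

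$$\hat m(\nu)=\frac{\langle\chi_2e^{i\nu\cdot p},\widehat Y\chi_1e^{i\nu\cdot p}\rangle}{\int\chi_1}\;\mathbf 1\{|\nu|\le Lk_{\rm occ}\}.\tag{3}$$

Let $A=\|\chi_1\|^2\|\chi_2\|^2/(\int\chi_1)^2$. Tapers close to indicator functions bring $A$ arbitrarily close to $\log(1/r)/\log(s_0/r)$.

### D. Flow fit

For super-resolution of a spectral flow, put $K=Lk_{\rm occ}$. We minimize $\ell(g)=\|y_1-PU_gw_1\|^2$ over a regular grid of $\mathcal A$ with mesh of order $1/(K\sqrt L)$, and predict with the minimizer $U_{\hat g}$. This nonlinear model is a form of image registration [12].

### E. Test error

The relative error of a prediction $\hat y$ is

$$E=\frac{\mathbb E\|P'(\hat y-Fw)\|^2}{\mathbb E\|P'Fw\|^2},$$

so the zero predictor has $E=1$. We write $E_{\rm opt}$ for the infimum of $E$ over all learners in ensemble (G).

## IV. Results

### A. Optimal error

Let $Q=[-\pi,\pi]^2$ be the rescaled physical box. Set

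$$Q_g=Q\cap e^{-\bar g}Q,\qquad R_g=\max_{x\in Q_g}|x|.$$

The set $Q_g$ is the part of the output box fed by the input box. It is convex and contains the disc of radius $\pi$, and $R_g\le\sqrt2\pi$. Define the *exposure*

$$c(g,\zeta)=\frac1{|\mathcal A|}\int_{B\cap e^gB}\mathbf 1\{\zeta/\bar q\in Q_g\}\,\frac{d^2q}{|q|^2}.\tag{4}$$

It measures the range of log-scales and angles over which training probes the transformation $g$ at FM frequency $L\zeta$. Below, $\langle\cdot\rangle$ and $\operatorname{Prob}$ refer to the uniform law on

$$\{(g,k,x):g\in\mathcal A,\ k\in B',\ x\in Q_g\},$$

and $c$ stands for $c(g,x\bar k)$.

**Theorem 1.**

(a) For every $L$, $N$ and $\sigma$ with $C'\neq0$,

$$\Psi_L(\tau_-)\le E_{\rm opt}\le\Psi_L(\tau_+),\qquad\Psi_L(\tau)=\frac{\operatorname{Tr}[C'\,\tau(\tau+C)^{-1}]}{\operatorname{Tr}C'}.\tag{5}$$

The filtered correlation satisfies the upper bound. Moreover, $E_{\rm opt}$ is also the smallest error of a linear learner in ensemble (S).

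(b) For fixed bands and any $f$ continuous on $[0,\infty]$,

$$\lim_{L\to\infty}\frac{\operatorname{Tr}[C'f(C)]}{\operatorname{Tr}C'}=\langle f(c)\rangle.\tag{6}$$

In particular, $\Psi_L(\tau)\to\Psi(\tau)=\langle\tau/(\tau+c)\rangle$.

The two sides of (5) differ by a factor of at most $1+\sigma^{-2}$, even for $N=1$. They merge when $N\to\infty$ at fixed $\sigma^2/N$. They also identify the error floor exactly:

$$E_\infty=\operatorname{Prob}(c=0).$$

Indeed, $\liminf_LE_{\rm opt}\ge E_\infty$ for every $N$, while $\limsup_LE_{\rm opt}\to E_\infty$ as $N\to\infty$.

Equation (6) also gives learning curves for the actual covariance $C\ne\mathbb I$. Take $N\to\infty$ at fixed $\tau=\sigma^2/N$, and then $L\to\infty$. In (G) and (S), gradient flow on $\theta$ from zero then has error

$$E(t)=\Big\langle e^{-2tc}+\tau\,\frac{(1-e^{-tc})^2}{c}\Big\rangle.\tag{7}$$

### B. Large-scale extrapolation

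**Theorem 2.** Let $B=\{k_{\rm occ}<|k|<\frac12\}$ and $B'\subset\{|k|\le k_{\rm occ}\}$.

(a) The floor is $E_\infty=\operatorname{Prob}(s\le r)$, which vanishes if and only if $r\le s_0$. For $r<s_0$ we have $\Psi(\tau)\le2\Lambda\tau/\log(s_0/r)$. For $B'\subset\{|k|\le k_{\rm occ}/\sqrt2\}$ we have exactly

$$\Psi(\tau)=\Big\langle\frac{\Lambda\tau}{\Lambda\tau+\log_+(s/r)}\Big\rangle.\tag{8}$$

(b) Let $r<s_0$. For every $F$ in (W) and every lattice mode with $0<|k|\le k_{\rm occ}$, the layer (3) satisfies

$$\mathbb E|\langle e_k,(\widehat F-F)w\rangle|^2\le A\,\frac{1+\sigma^2}N+O\big(|k|^2+L^{-1}\big).\tag{9}$$

The implied constant depends only on $r$, $s_0$ and the tapers.

The error (8) does not depend on how far below the training band one tests. It is governed by the logarithmic width $\log(s/r)$, which replaces the mode count $s^2-r^2$ of [1]. The bound (9) includes the mode $|k|=1/L$, whose extrapolation factor is proportional to $L$.

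### C. Super-resolution

**Theorem 3.** Let $B=\{0<|k|<k_{\rm occ}\}$. Then

$$E_\infty=\operatorname{Prob}\big(|x||k|\ge sR_gk_{\rm occ}\big),$$

which is positive for every hidden test band. If $B'\subset\{|k|\ge\sqrt2k_{\rm occ}\}$, then

$$E_\infty=1-a\Big\langle\frac{k_{\rm occ}^2}{|k|^2}\Big\rangle,\qquad a=\frac{\int_{\mathcal A}\pi s^2R_g^2\,dg}{\int_{\mathcal A}|Q_g|\,dg}\in[s_0^2,2].\tag{10}$$

At twice the training cutoff, at least half of the signal is therefore unpredictable. At ten times the cutoff, at least 98% is. By Theorem 1(a), this applies to the linearly trained FM network on the random spectral flow, whatever its grid or preconditioner.

A nonlinear learner can exploit the fact that a flow has only two parameters. The next result determines how far this goes.

**Theorem 4.** Fix $N\ge1$ and $\sigma>0$. In the super-resolution task, let $k_{\rm occ}\le s_0/2$ depend on $L$, and take $B'=\{0<|k|<s_0/2\}$. Then

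$$\inf_{\text{learners}}\ \sup_{g\in\mathcal A}\ L^{-2}\,\mathbb E\|P'(\hat y-U_gw)\|^2\longrightarrow0$$

if and only if $k_{\rm occ}\sqrt L\to\infty$. In that case the flow fit achieves vanishing error from one sample.

The attainable super-resolution factors are thus exactly those that are $o(\sqrt L)$.

## V. Theoretical analysis

We prove the statements in order. The limit (6) is proved in Appendix A, and Lemmas 1–3 are stated and proved in Appendix B.

### A. Reduction to the population covariance

In ensemble (G), we can write $(PFP,P'FP_0)=(\Phi\theta_*,\Phi'\theta_*)$, where $\theta_*$ is a standard complex Gaussian vector in the finite-dimensional space $\operatorname{ran}C+\operatorname{ran}C'$. The denominator of $E$ is $\operatorname{Tr}C'$.

*Lower bound.* Define $\widehat C$ by $\langle\theta,\widehat C\theta\rangle=N^{-1}\sum_j\|(\Phi\theta)w_j\|^2$, so that $\mathbb E\widehat C=C$. Given the inputs, (2) is a Gaussian linear model with posterior covariance $(1+\widehat C/\tau_-)^{-1}$. The best prediction is the posterior mean. Operator convexity of the inverse gives

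$$E_{\rm opt}\operatorname{Tr}C'=\mathbb E\operatorname{Tr}\big[C'(1+\widehat C/\tau_-)^{-1}\big]\ge\operatorname{Tr}\big[C'(1+C/\tau_-)^{-1}\big].$$

Bounds of this form are standard for Gaussian processes [13].

*Upper bound.* Write $\widehat Y=T+\Xi$ with $T=PFP$. Given $F$, the matrix $\Xi$ is centered. For $M=PMP$, Wick's theorem gives

$$\mathbb E\big[|\operatorname{Tr}M^*\Xi|^2\,\big|\,F\big]=\frac{\|T^*M\|_2^2+\sigma^2\|M\|_2^2}{N}.\tag{11}$$

Furthermore,

$$\mathbb E\|T^*M\|_2^2=\frac1{|\mathcal A|}\int_{\mathcal A}\|PU_g^*PM\|_2^2\,dg\le\|M\|_2^2.$$

Hence $\Phi^*\Xi$ is uncorrelated with $\theta_*$ and has covariance at most $\tau_+C$. It follows that

$$\hat\theta-\theta_*=(C+\tau_+)^{-1}(\Phi^*\Xi-\tau_+\theta_*)$$

has covariance at most $\tau_+(C+\tau_+)^{-1}$. This proves (5).

*Linear learners.* The error of a linear learner depends on the law of $F$ only through the Hermitian second moments of its matrix elements. It is therefore the same in (G) and (S). The posterior mean in (G) is itself linear, which completes Theorem 1(a).

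### B. Learning dynamics

Gradient flow reads $\dot\theta=-\widehat C\theta+\Phi^*\widehat Y$. Given the inputs, $\Phi^*\widehat Y$ equals $\widehat C\theta_*$ plus independent noise of covariance $\tau\widehat C$. Solving the flow gives

$$E=\frac{\mathbb E\operatorname{Tr}[C'f_t(\widehat C)]}{\operatorname{Tr}C'},$$

where $f_t$ is the bounded continuous function averaged in (7). At fixed $L$, $\widehat C\to C$ almost surely as $N\to\infty$. Dominated convergence and (6) yield (7).

### C. Geometry of the two tasks

Let $\omega_g(\rho)$ be the angular measure of $Q_g\cap\{|x|=\rho\}$. By convexity it is nonincreasing. It equals $2\pi$ for $\rho\le\pi$, is positive for $\rho<R_g$, and vanishes for $\rho>R_g$.

*Large scales.* The set $B\cap e^gB$ is the annulus $r/2<|q|<s/2$. Thus $c=0$ when $s\le r$. For $s>r$ and $|k|\le r/2$,

$$c=\frac1{2\pi\Lambda}\int_{r/2}^{s/2}\omega_g\Big(\frac{|x||k|}{\kappa}\Big)\frac{d\kappa}\kappa\ \ge\ \frac{\omega_g(|x|)\log(s/r)}{2\pi\Lambda}.$$

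The right side is positive almost everywhere, which gives the floor.

Next, $\int_{Q_g}dx/\omega_g(|x|)=R_g^2/2$ and $\pi R_g^2\le2|Q_g|$. For $r<s_0$ this gives

$$\Psi(\tau)\le\tau\langle1/c\rangle\le\frac{\Lambda\tau}{\log(s_0/r)}\,\frac{\int\pi R_g^2\,dg}{\int|Q_g|\,dg}\le\frac{2\Lambda\tau}{\log(s_0/r)}.$$

If $|k|\le k_{\rm occ}/\sqrt2$, the argument of $\omega_g$ in the integral never exceeds $\pi$. Then $c=\log_+(s/r)/\Lambda$, which proves (8) and Theorem 2(a).

*Super-resolution.* Now $B\cap e^gB=\{0<|q|<sk_{\rm occ}\}$. So $c>0$ exactly when $|x|<sR_gk_{\rm occ}/|k|$. For a hidden mode this radius is smaller than $R_g$, and the floor is positive. For $|k|\ge\sqrt2k_{\rm occ}$ the radius is at most $\pi$, so the corresponding disc lies inside $Q_g$. Integrating its area gives (10). The bounds on $a$ follow from $|Q_g|\le\pi R_g^2\le2|Q_g|$. This proves Theorem 3.

### D. Extrapolation down to the lowest mode

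Put $\xi_i=\chi_ie^{i\nu\cdot p}$ with $|\nu|\le Lk_{\rm occ}$. For $g$ near $\mathcal A$ we have $\langle\xi_2,U_g\xi_1\rangle=e^{-i\nu\cdot g}\int\chi_1$. Therefore $\langle\xi_2,F\xi_1\rangle=m(\nu)\int\chi_1$.

Lemma 1 with $p_0=0$ gives $\|\xi_i-P\xi_i\|=O(L^{-1})$, so the bias of $\hat m(\nu)$ is $O(L^{-1})$. Equation (11), with $M=(P\xi_2)(P\xi_1)^*$ and $\|T\|\le1$, bounds its variance by $A\tau_+$.

Let $\rho_k$ be the probability measure given by the squared FM transform of $e_k$. The left side of (9) is at most

$$\int\mathbb E|\hat m-m|^2d\rho_k\le A\tau_++O(L^{-2})+\rho_k\{|\nu|>Lk_{\rm occ}\}.$$

To bound the last term, average the identity

$$\|(U_\delta-1)e_k\|^2=2\int(1-\cos\nu\cdot\delta)\,d\rho_k(\nu)$$

over $|\delta|_\infty\le1/(Lk_{\rm occ})$. For $|\nu|>Lk_{\rm occ}$, the averaged integrand exceeds an absolute positive constant. Lemma 2 then shows that the last term is $O(|k|^2+L^{-1})$. This proves Theorem 2(b).

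### E. The threshold for spectral flows

Set $u=K^2/L$, so that the condition of Theorem 4 reads $u\to\infty$. For $g,g'\in\mathcal A$ at distance $\delta$, put $\Delta=P(U_g-U_{g'})P$. The band contains $O(K^2)$ modes, so Lemma 2 gives

$$\|\Delta\|_2^2\lesssim K^4\delta^2+u\qquad(\delta\le1/L).\tag{12}$$

*Necessity.* Suppose $u$ stays bounded along a subsequence, and take $\delta=1/L$. The Kullback-Leibler divergence between the two data laws is $\mathrm{KL}=N\|\Delta\|_2^2/\sigma^2$, which is bounded by (12). Their overlap satisfies $\int\min(d\mathbb P_g,d\mathbb P_{g'})\ge\frac12e^{-\mathrm{KL}}$ [14].

As functions of the test input, the two targets are at mean squared distance

$$d^2=\|P'(U_g-U_{g'})P_0\|_2^2\ge\|P'(U_g-U_{g'})P'\|_2^2\gtrsim L^2,$$

by Lemma 3 applied to $B'$. For any training set, the test errors against the two targets sum to at least $d^2/2$. The two risks thus sum to at least $d^2e^{-\mathrm{KL}}/4\gtrsim L^2$.

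*Sufficiency.* Let $u\to\infty$, let $g$ be the true flow, and fix $\varepsilon\in(0,1)$. The mesh is of order $\eta=1/(L\sqrt u)$. We have

$$\ell(g')-\ell(g)=\|\Delta w_1\|^2+2\sigma\operatorname{Re}\langle\epsilon_1,\Delta w_1\rangle.$$

At the grid point nearest to $g$, (12) gives $\|\Delta\|_2^2\lesssim u$. By Markov's inequality, $\ell(\hat g)\le\ell(g)+u^{3/2}$ with probability tending to one.

For any $g'$, Gaussian integration and $\|\Delta\|\le2$ give

$$\mathbb E\,e^{-(\ell(g')-\ell(g))/2\sigma^2}=\det\Big(1+\frac{\Delta^*\Delta}{4\sigma^2}\Big)^{-1}\le\exp\Big(-\frac{\|\Delta\|_2^2}{4+4\sigma^2}\Big).$$

Consider a grid point at distance $\delta=j\eta\ge\varepsilon/L$, so that $j\ge\varepsilon\sqrt u$. For large $L$ we have $\delta\ge K^{-2}$, and Lemma 3 gives $\|\Delta\|_2^2\gtrsim\min(uj^2,K^2)$. By a union bound, the probability that some such point has $\ell(g')\le\ell(g)+u^{3/2}$ is

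$$\lesssim e^{u^{3/2}/2\sigma^2}\big(e^{-b\varepsilon^2u^2}+\eta^{-2}e^{-bK^2}\big)$$

for some constant $b>0$. This tends to zero, because $u^{3/2}\le K^2/\sqrt L$ and $\eta^{-2}\le K^4$.

Hence $|\hat g-g|<\varepsilon/L$ with probability tending to one, uniformly in $g$. On that event, Lemma 2 bounds the normalized test error by $O(\varepsilon^2+L^{-1})$. Otherwise the error is at most 4. Since $\varepsilon$ is arbitrary, Theorem 4 follows.

## VI. Conclusion and Perspectives

For linear equivariant maps between fractional Gaussian fields, the exposure (4) determines what can be extrapolated. Fine scales expose all the FM frequencies needed at coarse scales, while coarse scales expose only a fraction of those needed at fine scales. An asymmetry in the direction observed in [1] is therefore intrinsic to the problem and survives on arbitrarily large lattices. Overcoming it takes structure beyond equivariance, and for spectral flows that structure extends the reach to factors $o(\sqrt L)$.

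Some questions remain. At fixed $N$, the optimal error is determined only up to the factor $1+\sigma^{-2}$. The floors assume $\sigma>0$ and take $L\to\infty$ before $N\to\infty$, so they do not cover noiseless data or rapidly growing sample sizes. The exponents $\beta$ and $\gamma$ are assumed known. Nonlinear processes, including the sandpile task of [1], are not treated here.

## Appendix A: Asymptotic spectrum of the population covariance

We prove (6) in four steps.

### 1. Kernel of a band projector

For any band $B$, define $\alpha_L(p,v)=L^{-2}P_B(p,p-v/L)$ on $v\in\mathbb R\times[-\pi L,\pi L)$, and extend it by zero. When $q=e^p$ and $q'=qe^{-v/L}$ both lie in $Z$,

$$\alpha_L(p,v)=|q||q'|\sum_{k\in B\cap\Omega}D(q-k)D(q'-k).$$

Otherwise $\alpha_L$ vanishes.

Fix $q$ in the interior of $Z$. The sum of $D(q-k)^2$ over lattice points beyond a fixed distance from $q$ is $O(1/L)$. Indeed, one of the two one-dimensional factors is then $O(L^{-2})$, and the other sums to one.

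We also have $D(q-q')\to S(qv)$, where $S(z)=(2\pi)^{-2}\int_Qe^{ix\cdot z}dx$. By (1) and Cauchy-Schwarz, almost everywhere,

$$\alpha_L\to\alpha=\mathbf 1_B(q)|q|^2S(qv)=\int a_B(p,\zeta)\,e^{i\zeta\cdot v}\frac{d\zeta}{(2\pi)^2},$$

$$a_B(p,\zeta)=\mathbf 1\{q\in B,\ \zeta\in\bar qQ\}.$$

Here we used $x\cdot(qv)=(x\bar q)\cdot v$. The norms converge as well:

$$\|\alpha_L\|^2=\frac{\#(B\cap\Omega)}{L^2}\to|B|=\|\alpha\|^2.$$

Hence $\alpha_L\to\alpha$ in $L^2(\mathbb G\times\mathbb R^2)$.

### 2. Truncation

For Hermitian Hilbert-Schmidt operators $X_1,X_2$, let $\mathcal C[X_1,X_2]$ be the operator on $L^2(\mathcal A)$ with the continuous kernel

$$|\mathcal A|^{-1}\operatorname{Tr}(X_1U_g^*X_2U_{g'}).$$

Then $C=\mathcal C[P,P]$ and $C'=\mathcal C[P_0,P']$. If $X_1,X_2\ge0$, this is the Gram kernel of $X_2^{1/2}U_gX_1^{1/2}$, so it is positive. Splitting general $X_i$ into positive and negative parts gives the trace-norm bound

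$$\|\mathcal C[X_1,X_2]\|_1\le\operatorname{Tr}\mathcal C[|X_1|,|X_2|]\le\|X_1\|_2\|X_2\|_2.\tag{A1}$$

Now multiply the rescaled kernel of each projector by $\prod_j(1-|v_j|/H)_+$, and mark the resulting objects with a superscript $H$. The factor is positive definite, so the truncated operators remain positive for $L>H$. By Step 1 and (A1),

$$\lim_{H\to\infty}\limsup_{L\to\infty}L^{-2}\|C-C^H\|_1=0,\tag{A2}$$

and likewise for $C'$.

### 3. Moments

For an input band $B_1$ and an output band $B_2$, the rescaled kernel $\kappa_L(g,v)=L^{-2}\mathcal C[P_{B_1}^H,P_{B_2}^H](g,g-v/L)$ equals

$$\frac1{|\mathcal A|}\iint\overline{\alpha^H_{1,L}(p,v')}\;\alpha^H_{2,L}(p+g,v'+v)\,dp\,dv'.$$

It is uniformly bounded and vanishes for $|v|_\infty>2H$. By Schur's test, the operator norm is bounded uniformly in $L$. By Step 1 and Cauchy-Schwarz, $\kappa_L$ converges uniformly to a continuous function. Its Fourier transform in $v$ is

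$$c^H(g,\zeta)=\frac1{|\mathcal A|}\int a_{B_1}^H(p,\zeta)\,a_{B_2}^H(p+g,\zeta)\,dp.$$

This function is bounded and nonnegative. As $H\to\infty$, $a_{B_i}^H\to a_{B_i}$ in $L^2$, so $c^H$ converges in $L^1(\mathcal A\times\mathbb R^2)$. For the training pair the limit is (4). For the test pair, since $e^{-g}B'\subset B_0$ up to a null set, it is

$$c'(g,\zeta)=\frac1{|\mathcal A|}\int_{B'}\mathbf 1\{\zeta\in\bar kQ_g\}\frac{d^2k}{|k|^2}.$$

In the trace of a product, substitute $g_{j+1}=g_j-v_j/L$ and $v_n=-\sum_{j<n}v_j$. For large $L$,

$$L^{-2}\operatorname{Tr}\big[C'^{H'}(C^H)^n\big]=\int\kappa_L'(g_0,v_0)\prod_{j=1}^n\kappa_L(g_j,v_j)\prod_{j=0}^n\mathbf 1_{\mathcal A}(g_j)\,dg_0\,dv_0\cdots dv_{n-1}.$$

By dominated convergence and the convolution theorem, this tends to $(2\pi)^{-2}\iint c'^{H'}(c^H)^n\,dg\,d\zeta$. The operator norms and normalized traces are bounded, so Weierstrass approximation extends the limit from powers to all continuous $f$.

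### 4. Removing the truncation

Let $f$ be a polynomial in $(1+t)^{-1}$. The resolvent identity gives $\|f(C)-f(C^H)\|_1\le b_f\|C-C^H\|_1$ for a constant $b_f$. Hence

$$\big|\operatorname{Tr}C'f(C)-\operatorname{Tr}C'^{H'}f(C^H)\big|\le\|f\|_\infty\|C'-C'^{H'}\|_1+b_f\|C'^{H'}\|\,\|C-C^H\|_1.$$

The same inequality holds for the limiting integrals, with $L^1$ and $L^\infty$ norms. Let $L\to\infty$, then $H\to\infty$, then $H'\to\infty$. Using (A2),

$$L^{-2}\operatorname{Tr}C'f(C)\to\frac1{(2\pi)^2}\iint c'f(c)=\frac1{(2\pi)^2|\mathcal A|}\int_{\mathcal A}dg\int_{B'}d^2k\int_{Q_g}dx\,f\big(c(g,x\bar k)\big).$$

Such $f$ are uniformly dense in the continuous functions on $[0,\infty]$, so the limit holds for all of those. Dividing by the case $f=1$ proves (6). ∎

## Appendix B: Lattice estimates

We use the variable $t=Lq$. The normalized mode $k$ is then $D(t/L-k)$, restricted to $LZ$. Implied constants may depend on $s_0$.

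**Lemma 1 (wave packets).** Fix $\chi\in C_c^\infty(\mathbb G)$. Let $\xi=\chi(p-p_0)e^{i\nu\cdot p}$ and $J=L|e^{p_0}|\ge s_0\sqrt L$. Suppose that every $q=e^p$ in the support of $\xi$ lies in $B$ and satisfies $|\nu|\le L|q|$. Then $\|\xi-P_B\xi\|\lesssim J^{-n}$ for every $n$, with a constant depending on $n$ and $\chi$.

*Proof.* In the variable $t$, the packet is $J^{-1}b(t/J)e^{iJ\vartheta(t/J)}$. The amplitude $b$ is supported in a fixed annulus. On its support $|\nabla\vartheta|\le1$, and all derivatives of $b$ and $\nabla\vartheta$ are uniformly bounded.

For $x\notin Q$ we have $|\nabla\vartheta-x|\ge|x|/2$. Repeated integration by parts then bounds the Fourier transform of $\xi$ at $x$ by $O(J(J|x|)^{-n})$.

Expand $\xi$ on $LZ$ in the basis $e^{ix\cdot t}$, $x\in\frac{2\pi}L(\mathbb Z+\frac12)^2$. The terms with $x\notin Q$ sum to a remainder of supremum norm $O(J^{1-n})$, for $n>2$. The other terms sum to a function $\xi_0$ in the span of the lattice modes, whose coefficients are its values $\xi_0(Lk)$.

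For $k\notin B$ we have $\xi(Lk)=0$, so these coefficients are $O(J^{1-n})$. Thus $\|\xi-P_B\xi\|\lesssim LJ^{1-n}\lesssim J^{3-n}$, and $n$ is arbitrary. ∎

**Lemma 2 (continuity).** For $k\in\Omega$ with $|k|\le s_0/2$,

$$\|(U_\delta-1)e_k\|^2\lesssim|\delta|^2(L^2|k|^2+L)+L^{-1}.$$

*Proof.* On $LZ$ we have $|t_j/L-k_j|\le(1+s_0)/2<1$. The mode and its gradient are therefore $O\big(\prod_j(1+|t_j-Lk_j|)^{-1}\big)$ there.

Multiply the mode by a smooth cutoff centered at $Lk$, of radius $(1-s_0)L/4$. The discarded part has squared norm $O(1/L)$. The remaining part is smooth and compactly supported. Apply to it the generators of $U$, namely $t\cdot\nabla+1$ and $t_1\partial_2-t_2\partial_1$. The results have squared norm

$$\lesssim\int_{LZ}(1+|t|^2)\prod_j(1+|t_j-Lk_j|)^{-2}dt\lesssim L^2|k|^2+L.$$

Integrating along the unitary group gives the claim. ∎

**Lemma 3 (separation).** Let $B=\{0<|k|<\kappa\}$, with $\kappa\le\frac12$ and $K=L\kappa\ge\sqrt L$. If $L$ is large and $g,g'\in\mathcal A$ satisfy $|g-g'|\ge K^{-2}$, then

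$$\|P_B(U_g-U_{g'})P_B\|_2^2\gtrsim K^2\min(K^2|g-g'|^2,1).$$

*Proof.* Choose a smooth $\chi\ge0$ with $\|\chi\|=1$, supported in a disc of diameter $\frac12$ inside $\{-2<\operatorname{Re}p<-1\}$. Put $M=\lfloor s_0K/20\rfloor$ and

$$\xi_\nu=\chi(p-\log\kappa)e^{i\nu\cdot p},\qquad\nu\in\mathbb Z^2\cap[-M,M]^2.$$

The support fits in a square of side $2\pi$. Parseval's identity gives $\|\sum z_\nu\xi_\nu\|^2\lesssim\sum|z_\nu|^2$, and hence $\sum_\nu\|X\xi_\nu\|^2\lesssim\|X\|_2^2$ for every operator $X$.

Lemma 1 applies to $\xi_\nu$, $U_g\xi_\nu$ and $U_{g'}\xi_\nu$. With $\delta=g-g'$, it follows that

$$\Big(\sum_\nu\|(U_\delta-1)\xi_\nu\|^2\Big)^{1/2}\lesssim\|P_B(U_g-U_{g'})P_B\|_2+K^{-1}.$$

Each summand equals $2-2\rho(\delta)\cos\nu\cdot\delta$, where $\rho(\delta)=\langle\chi,U_\delta\chi\rangle\in[0,1]$. If $\rho(\delta)=0$, the sum is $2(2M+1)^2$. Otherwise $|\delta|\le\frac12$, and the mean of the cosines is

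$$\prod_{j=1,2}\frac{\sin((2M+1)\delta_j/2)}{(2M+1)\sin(\delta_j/2)}.$$

Its modulus is at most $1-b\min(M^2|\delta|^2,1)$, for an absolute constant $b>0$.

In both cases the sum is $\gtrsim K^2\min(K^2|\delta|^2,1)$. This quantity is at least 1 because $|\delta|\ge K^{-2}$, so the term $K^{-1}$ is negligible. ∎
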